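# A short proof of Cao's partial loop-erasure theorem and of the scaling limit on resistance spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao proved that erasing the loops of a finite Markov chain in stages, along an increasing sequence of sets of states, gives the same law as chronological loop erasure. We prove this by one telescoping sum, using only Cramer's rule. We then give a short proof of his scaling limit theorem on resistance spaces. It applies to any diffusion that hits nearby points quickly.

## 1. Results and previous work

A *path* on a finite set $V$ is a finite word with letters in $V$. For $S\subset V$, the *partial loop erasure* $L_Sw$ is obtained by reading $w$ from left to right. Whenever the current letter lies in $S$, delete everything after it up to and including its last occurrence. Then move to the next remaining letter. Thus $L_V$ is the usual chronological loop erasure.

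**Theorem 1.** *Let $(Y_n)$ be a Markov chain on a finite set $V$, started at $x$, whose entry time $\tau_A$ into $A\subset V$ is almost surely finite. Put $Y=(Y_0,\dots,Y_{\tau_A})$. For all $S\subset T\subset V$,*
$$L_TL_SY\overset{d}{=}L_TY .$$
*Consequently, if $V_1\subset\dots\subset V_m=V$, then $L_{V_m}\cdots L_{V_1}Y\overset{d}{=}L_VY$.*

The last assertion is the main theorem of Cao [1, Theorem 1.1]. Neither reversibility nor irreducibility is assumed.

For the scaling limit, let $(K,d)$ be a proper metric space and $X$ a diffusion on $K$, that is, a Hunt process with continuous paths. Write $\tau_B$ for the entry time into $B$. Let $U$ be bounded and open, $A=K\setminus U$ and $x\in U$. Assume that $\tau=\tau_A$ is $\mathbb P_x$-almost surely finite and that, for every $t>0$,
$$\psi(\delta,t):=\sup\{\mathbb P_y(\tau_z>t):y,z\in U,\ d(y,z)\le\delta\}\longrightarrow0\quad\text{as }\delta\to0. \tag{H}$$

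The *trace* $\operatorname{tr}_Vf$ of a continuous path $f$ on a finite set $V$ is the word of successive points of $V$ visited by $f$, with consecutive repetitions suppressed. For finite $V\subset U$, let $\Lambda(V)$ be the set of letters of $L_V\operatorname{tr}_V(X|_{[0,\tau]})$. Call a sequence of finite sets $V_m\subset U$ *approximating* if $d(y,V_m)\to0$ for every $y\in U$.

**Theorem 2.** *Under these assumptions there is a probability measure $\nu$ on compact subsets of $K$, concentrated on simple arcs from $x$ to $A$, such that under $\mathbb P_x$*
$$\Lambda(V_m)\Rightarrow\nu$$
*in the Hausdorff metric $d_H$, for every approximating sequence $(V_m)$.*

The probability that $\Lambda(V_m)$ is empty tends to zero, so any convention may be used on that event. Section 4 checks (H) for proper local regular resistance spaces. Every increasing sequence with dense union is approximating, so Theorem 2 contains [1, Theorem 1.2].

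### Previous work

Hattori and Mizuno [3] studied a related procedure, erasing larger-scale loops first, on the Sierpiński gasket. In general the order of erasure matters: see Shiraishi and Watanabe [8], who erase the longest loop first on $\mathbb Z^4$.

The only proof of Theorem 1 that I know is Cao's [1, §2.2]. It has three stages.

1. The case $T=V$, $|V\setminus S|=1$ is proved with two auxiliary algorithms that erase part of the path in reversed time, together with Lawler's symmetry of products of Green functions.
2. Trace chains and conditional independence of excursions extend this to sets that grow one point at a time.
3. General sets are treated by choosing an interpolating sequence that depends on the output path.

His proof of the scaling limit [1, §§3–4] adapts an argument of Schramm [7]. It uses coverings by balls, exit-time bounds, counts of annulus crossings and a cut-point characterization of arcs.

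### What is new

Our proof of Theorem 1 treats all pairs $S\subset T$ at once and uses none of the three stages. The new step is to use identity (3) below to sum out the loops removed by the second erasure, in the order in which they occur. The preliminary formulas (1) and (2) are the classical computation of the law of loop-erased walk [5, 6]. Cao also uses a form of (2).

For Theorem 2 we keep Cao's idea of intersecting successive erasures, and Schramm's idea of conditioning on the erased past. We pause the path during an erased loop, which preserves its modulus of continuity. A grid of deterministic times then replaces the coverings, exit-time bounds and crossing counts. The proof needs neither symmetry of $X$ nor nestedness of the $V_m$.

Cao's further application to carpet graphs [1, Theorem 1.3] also requires an analysis of their effective resistances. It is not reproved here.

## 2. Proof of Theorem 1

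Assume $x\notin A$, since otherwise there is nothing to prove. Let $P$ be the transition matrix, and let $D$ be the set of states visited before $\tau_A$ with positive probability. All paths in this section lie in $D$, except that the last letter may lie in $A$. Such a last letter occurs only once, so we may assume $S\subset T\subset D$.

The weight of $w=(w_0,\dots,w_n)$ is $\pi(w)=\prod_{j=1}^nP(w_{j-1},w_j)$. If $w$ goes from $x$ to $A$, then $\pi(w)=\mathbb P(Y=w)$. A *loop at $v$* is a path from $v$ to $v$, including the one-letter path of weight $1$. A path is *$S$-simple* if no letter of $S$ occurs in it twice. In set operations, a path stands for its set of letters.

For $B\subset D$ put
$$Z(B)=\det\big(I-P|_{D\setminus B}\big),\qquad Z(D)=1 .$$
The chain reaches $A$ almost surely from every state of $D$. Hence the powers of $P|_{D\setminus B}$ tend to zero, and their sum is $(I-P|_{D\setminus B})^{-1}$. By Cramer's rule, for $v\in D\setminus B$,
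$$\sum_{\substack{\ell\text{ loop at }v\\ \ell\cap B=\emptyset}}\pi(\ell)=\frac{Z(B\cup\{v\})}{Z(B)} . \tag{1}$$
In particular every $Z(B)$ is positive, so all sums below have nonnegative terms.

**Step 1: one erasure.** Let $\eta$ be $S$-simple, and let $v_1,\dots,v_k$ be its letters in $S$, in order.

> **(F)** The paths $w$ with $L_Sw=\eta$ are obtained, each exactly once, by replacing every $v_i$ in $\eta$ by a loop $\ell_i$ at $v_i$ that avoids $v_1,\dots,v_{i-1}$.

Indeed, these avoidance conditions say exactly that each $\ell_i$ ends at the last occurrence of $v_i$ in $w$. We have $\pi(w)=\pi(\eta)\prod_i\pi(\ell_i)$.

Suppose $\eta$ avoids $B$. Apply (1) to each $\ell_i$, with $B\cup\{v_1,\dots,v_{i-1}\}$ in place of $B$. The product telescopes:
$$\sum_{\substack{L_Sw=\eta\\ w\cap B=\emptyset}}\pi(w)=\pi(\eta)\,\frac{Z(B\cup(S\cap\eta))}{Z(B)} . \tag{2}$$
With $B=\emptyset$, this gives the law of $L_SY$.

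**Step 2: an identity for loops.** Let $v\in D\setminus B$. Sum (2) over all $S$-simple loops $\eta$ at $v$ that avoid $B$. Erasure preserves endpoints, so the left sides add up to the left side of (1). Therefore
$$\sum_{\substack{\ell\ S\text{-simple loop at }v\\ \ell\cap B=\emptyset}}\pi(\ell)\,Z\big(B\cup(S\cap\ell)\big)=Z(B\cup\{v\}). \tag{3}$$

**Step 3: two erasures.** Now let $\eta$ be a $T$-simple path from $x$ to $A$, and let $v_1,\dots,v_k$ be its letters in $T$, in order. By (2),
$$\mathbb P(L_TL_SY=\eta)=\sum_{\substack{w\ S\text{-simple}\\ L_Tw=\eta}}\pi(w)\,\frac{Z(S\cap w)}{Z(\emptyset)} .$$
Describe $w$ by loops $\ell_1,\dots,\ell_k$, using (F) for $T$. Since $S\subset T$, all occurrences in $w$ of letters of $S$ lie within these loops. So $w$ is $S$-simple exactly when each loop is $S$-simple and no two loops share a letter of $S$. Altogether, the conditions are that each $\ell_i$ is an $S$-simple loop at $v_i$ avoiding
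$$B_i=\{v_1,\dots,v_{i-1}\}\cup\big(S\cap(\ell_{i+1}\cup\dots\cup\ell_k)\big).$$
This set depends only on the later loops. It does not contain $v_i$, because those loops avoid $v_i$. Put
$$C_i=\{v_1,\dots,v_i\}\cup\big(S\cap(\ell_{i+1}\cup\dots\cup\ell_k)\big),\qquad 0\le i\le k .$$
Then $C_{i-1}=B_i\cup(S\cap\ell_i)$ and $C_i=B_i\cup\{v_i\}$. With the later loops fixed, (3) therefore reads
$$\sum_{\ell_i}\pi(\ell_i)Z(C_{i-1})=Z(C_i).$$
Also $C_0=S\cap w$ and $C_k=T\cap\eta$. Summing first over $\ell_1$, then over $\ell_2$, and so on, gives
$$\mathbb P(L_TL_SY=\eta)=\frac{\pi(\eta)}{Z(\emptyset)}\sum_{\ell_k}\pi(\ell_k)\cdots\sum_{\ell_1}\pi(\ell_1)\,Z(C_0)=\pi(\eta)\,\frac{Z(T\cap\eta)}{Z(\emptyset)} .$$
By (2) for $T$, this equals $\mathbb P(L_TY=\eta)$.

For the last assertion, apply the map $L_{V_m}\cdots L_{V_3}$ to both sides of $L_{V_2}L_{V_1}Y\overset d=L_{V_2}Y$ and use induction on $m$. ∎

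## 3. Proof of Theorem 2

We work under $\mathbb P_x$. Erasures and traces of $X$ refer to $X|_{[0,\tau]}$ unless stated otherwise. Write $f[s,t]$ for the image of $[s,t]$ under $f$, and $\operatorname{Im}f$ for the whole image. Let
$$\omega(r)=\sup\{d(X_s,X_t):s,t\in[0,\tau],\ |s-t|\le r\}.$$
Almost surely $\omega(r)\to0$ as $r\to0$.

### 3.1 Erasing loops by pausing

Let $f:[0,q]\to K$ be continuous and $S$ finite. Let $a_1$ be the first time at which $f$ is in $S$. Given $a_i$, let $b_i$ be the last time at which $f$ equals $f(a_i)$, and let $a_{i+1}$ be the first time strictly after $b_i$ at which $f$ is in $S$. Stop when the required time does not exist.

This gives finitely many disjoint closed intervals $[a_i,b_i]$, which we call *pauses*. Outside them $f$ avoids $S$. Define $L_Sf$ to equal $f(a_i)$ on $[a_i,b_i]$, and to equal $f$ elsewhere. This operation has three properties.

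**(a)** $L_Sf$ has the same endpoints as $f$, its image lies in $\operatorname{Im}f$, and its modulus of continuity is at most that of $f$.

For the last claim, if $[s,t]$ lies in one pause, then $L_Sf$ is constant on it. Otherwise every pause that meets $[s,t]$ has an endpoint in $[s,t]$, so $(L_Sf)[s,t]\subset f[s,t]$.

**(b)** If $S\subset V$ and $f(t)\in V$, then $(L_Sf)(t)\in V$.

**(c)** If $S\subset V$ and $V$ is finite, then $\operatorname{tr}_VL_Sf=L_S\operatorname{tr}_Vf$. Each pause makes exactly the deletion in the trace that the discrete rule prescribes.

Let $h(V)$ be the supremum of the lengths of the subintervals of $[0,\tau]$ on which $X$ avoids $V$. Suppose $h(V)<p\le q\le\tau$. Every time in $[0,p]$ is then within $h(V)$ of a time in $[0,p]$ at which $X$ is in $V$. If $g$ is obtained from $X|_{[0,q]}$ by successive erasures at subsets of $V$, then (a) and (b) give
$$d_H\big(g[0,p],\,V\cap g[0,p]\big)\le\omega(h(V)). \tag{4}$$

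For a continuous $g:[0,\tau]\to K$, let
$$\lambda(g)=\sup\{\operatorname{diam}g[s,t]:s\le t,\ g(s)=g(t)\}$$
be the size of its largest loop. If $J\subset\operatorname{Im}g$ is compact and connected and contains both endpoints of $g$, then
$$d_H(J,\operatorname{Im}g)\le\lambda(g). \tag{5}$$
To see this, fix $u$. The closed sets $g[0,u]$ and $g[u,\tau]$ cover $J$ and both meet it, so they share a point of $J$. Thus $g(s)=g(t)\in J$ for some $s\le u\le t$, and $d(g(u),J)\le\lambda(g)$.

### 3.2 The remaining loops are small

**Lemma 3.** *If $(V_m)$ is approximating, then $h(V_m)\to0$ and $\lambda(L_{V_m}X)\to0$ in probability.*

*Proof.* Fix $r>0$, and call the intervals $[jr,(j+1)r]$, $j\ge0$, *grid intervals*. Since $\tau<\infty$, outside an event of arbitrarily small probability only a bounded number of them meet $[0,\tau]$.

By (H), $\mathbb P_y(\tau_{V_m}>r)\to0$ for every $y\in U$. By the Markov property and bounded convergence, the probability that a given grid interval lies in $[0,\tau]$ and contains no visit to $V_m$ tends to zero. Hence $\mathbb P_x(h(V_m)>2r)\to0$. This proves the first assertion.

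For the second, fix $0<p<q$. On $\{q<\tau\}$ define
$$F_m=\big(L_{V_m}(X|_{[0,q]})\big)[0,p].$$
This is a compact subset of $U$ determined by $X|_{[0,q]}$. Let $E_m(p,q)$ be the event that $q<\tau$ and that $X[q,\tau]$ meets $F_m$ but not $F_m\cap V_m$. We claim that
$$\mathbb P_x(E_m(p,q))\to0. \tag{6}$$

Fix $\delta,t>0$, and let $\sigma$ be the first time from $q$ onwards at which $X$ is in $F_m$. On $E_m(p,q)$ we have $q\le\sigma<\tau$, and one of the following occurs.

1. Some point of $F_m$ has no point of $F_m\cap V_m$ within distance $\delta$. By (4) and the first assertion, the probability of this tends to zero as $m\to\infty$.
2. Case 1 fails, but $X$ avoids $F_m\cap V_m$ during $[\sigma,\sigma+t]$. Condition on $X|_{[0,q]}$, which fixes $F_m$, and use the strong Markov property at $\sigma$. The probability is at most $\psi(\delta,t)$.
3. We have $\tau\le\sigma+t$. Since $X_\sigma\in X[0,q]$, this forces $0<d(X[0,q],A)\le\omega(t)$. That event does not depend on $m$ or $\delta$, and its probability tends to zero as $t\to0$.

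Letting $m\to\infty$, then $\delta\to0$, then $t\to0$ proves (6).

So, with probability tending to one, $E_m(p,q)$ fails for every grid interval $[p,q]$ with $p>0$. Work on this event. Put $g=L_{V_m}X$, and suppose $g(s)=g(s')$ with $s<s'$. We show that $g$ is constant on every grid interval $[p,q]\subset(s,s')$.

If it is not, some $u\in(p,q)$ lies in no pause of $g$. Every pause that starts before $u$ then ends before $u$. Erasing $X|_{[0,q]}$ therefore produces the same pauses up to time $u$, so $F_m=g[0,p]$.

Each point of $F_m\cap V_m$ equals $X_{a_i}$ for some $a_i\le p$. Its last visit is at time $b_i<u$, so $X[q,\tau]$ avoids $F_m\cap V_m$. On the other hand, $g(s')=g(s)\in F_m$, and $g(s')\in X[s',\tau]\subset X[q,\tau]$. Thus $E_m(p,q)$ occurs, a contradiction.

The rest of $[s,s']$ is covered by two intervals of length at most $r$, one at each end. By (a), $\operatorname{diam}g[s,s']\le2\omega(r)$. Hence $\lambda(g)\le2\omega(r)$ with probability tending to one. Since $r$ is arbitrary, the lemma follows. ∎

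### 3.3 Convergence

Let $(V_m)$ be approximating. Choose increasing finite sets $T_m\subset U$ with $V_m\subset T_m$. For $m\ge k$ put
$$g_{k,m}=L_{T_m}\cdots L_{T_{k+1}}L_{T_k}L_{V_k}X,\qquad \Gamma_k=\bigcap_{m\ge k}\operatorname{Im}g_{k,m}.$$
The compact sets $\operatorname{Im}g_{k,m}$ decrease in $m$, so they converge to $\Gamma_k$ in $d_H$. By (a) and the Arzelà–Ascoli theorem, for each sample path a subsequence of $(g_{k,m})_m$ converges uniformly. Thus $\Gamma_k$ is the image of a continuous path from $x$ to $X_\tau$.

By the strong Markov property, $\operatorname{tr}_{T_m}X$ followed by a cemetery letter is a finite-state Markov chain run until absorption. Apply Theorem 1 conditionally on its first letter. Together with (c), this gives
$$T_m\cap\operatorname{Im}g_{k,m}\overset d=\Lambda(T_m).$$
By (4) and Lemma 3, the left side converges in probability to $\Gamma_k$ as $m\to\infty$. The right side does not involve $k$. So all the $\Gamma_k$ have the same law $\nu$, which depends only on the sequence $(T_m)$.

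By (c), $\Lambda(V_k)=V_k\cap\operatorname{Im}L_{V_k}X$. Apply (4), and (5) with $J=\Gamma_k$, to the path $L_{V_k}X$. On $\{h(V_k)<\tau\}$ we obtain
$$d_H(\Lambda(V_k),\Gamma_k)\le\omega(h(V_k))+\lambda(L_{V_k}X).$$
Lemma 3 now gives $\Lambda(V_k)\Rightarrow\nu$. Any two approximating sequences admit a common choice of $(T_m)$, so they have the same limit.

### 3.4 The limit is an arc

For $\varepsilon>0$, let $\mathcal B_\varepsilon$ be the family of compact sets $C$ that contain a compact connected set $J$ with
$$x\in J,\qquad J\cap A\ne\emptyset,\qquad d_H(J,C)\ge\varepsilon .$$
This family is closed, hence measurable. Indeed, if $C_n\to C$, the corresponding sets $J_n$ have a convergent subsequence because $K$ is proper, and all the conditions pass to the limit.

Suppose $\Gamma_k\in\mathcal B_\varepsilon$, with corresponding set $J$. The only point of $X[0,\tau]$ in $A$ is $X_\tau$, so $X_\tau\in J$. Since $J\subset\Gamma_k\subset\operatorname{Im}L_{V_k}X$, inequality (5) gives $\lambda(L_{V_k}X)\ge\varepsilon$. Therefore
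$$\nu(\mathcal B_\varepsilon)\le\mathbb P_x\big(\lambda(L_{V_k}X)\ge\varepsilon\big)\longrightarrow0\qquad(k\to\infty).$$

The image of a continuous path with distinct endpoints in a metric space contains a simple arc joining them [9, §31]. So $\Gamma_1$ contains an arc $J$ from $x$ to $X_\tau$. Almost surely $\Gamma_1$ belongs to no $\mathcal B_{1/n}$, and then $\Gamma_1=J$. This proves Theorem 2. ∎

## 4. Resistance spaces satisfy (H)

Let $(K,R)$ be a proper local regular resistance space with resistance form $(\mathcal E,\mathcal F)$. Let $\mu$ be a Radon measure of full support, and let $U\subsetneq K$ be bounded and open. As in [1, §3.2], we take from the general theory [2, 4] that the associated process is a diffusion that reaches $K\setminus U$ in finite time almost surely.

Put $\mathcal E_1(f)=\mathcal E(f,f)+\int f^2\,d\mu$. We use three standard facts.

- By the definition of $R$, $|f(y)-f(z)|^2\le R(y,z)\,\mathcal E(f,f)$ for all $f\in\mathcal F$.
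- The diffusion has a regular Dirichlet form $(\mathcal E,\mathcal D)$ with $\mathcal D\subset\mathcal F$, and every point has positive capacity [4, Chapter 9]. Statements that hold quasi-everywhere therefore hold everywhere.
- The function $e_z(y)=\mathbb E_y[e^{-\tau_z}]$ is the 1-equilibrium potential of $\{z\}$. That is, it minimizes $\mathcal E_1$ over $\{f\in\mathcal D:f(z)\ge1\}$ [2, §§2.1 and 4.2].

Since $\overline U$ is compact, regularity provides $\varphi\in\mathcal D$ with $\varphi\ge1$ on $U$. For $y,z\in U$,
$$(1-e^{-t})\,\mathbb P_y(\tau_z>t)\le e_z(z)-e_z(y)\le\sqrt{R(y,z)\,\mathcal E_1(e_z)}\le\sqrt{R(y,z)\,\mathcal E_1(\varphi)} .$$
This proves (H) with $d=R$. Hence Theorem 2 gives [1, Theorem 1.2] in full.
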